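\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\N}{\mathbf{N}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\tC}{\widetilde{\mathbb{C}}}
\newcommand{\oH}{\overline{\mathbb{H}}{}}
\newcommand{\PCF}{\mathbf{PCF}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\IF}{\mathbf{if}}
\newcommand{\PIF}{\mathbf{pif}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Ask}{\mathrm{Ask}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\can}[1]{\langle #1\rangle}
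\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\rel}{\vartriangleleft}

\title{A Short Proof of Full Abstraction and Universality\\
for the Inductively Defined Models of $\PCF$ and $\PCF^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sazonov defined, by induction on type levels, the functionals that are
hereditarily computable by sequential strategies and by wittingly consistent
strategies. His theorem says that they form fully abstract models of PCF and of
PCF with the parallel conditional, and that these models interpret all
strategies, have definable universal functionals, are unique, and are naturally
continuous, algebraic and bounded complete. We give a short self-contained proof
for both languages. We interpret strategies in Scott's continuous model and
collapse the set of their values extensionally. One logical relation then shows
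that each of these values is computed by a canonical strategy. The argument needs
no associativity law for strategies, no universal system of strategies and no
calculus of infinite terms.
\end{abstract}

\section{Introduction}

The language $\PCF$ comes from Scott's logic of computable functions
\cite{Scott}. Plotkin \cite{Plotkin} showed that its continuous model $\bD$ is
not \emph{fully abstract}: the implication
\begin{equation}\label{eq:fa}
\bigl(\sem{\mathcal P[A]}\sq\sem{\mathcal P[A']}
\text{ for all program contexts $\mathcal P$ of ground type}\bigr)
\ \Longrightarrow\ \sem{A}\sq\sem{A'}
\end{equation}
fails there, although it holds for the extension $\PCF^+$ by a parallel
conditional. Milner \cite{Milner} built a fully abstract model of $\PCF$ from
syntax. Constructions by games followed \cite{AJM,HO,Nickau}.

Sazonov \cite{Saz07} gave a direct definition, based on his computational
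strategies \cite{Saz76a,Saz76b}. Once the functionals of level at most $l$ are
known, those of level $l+1$ are the maps on them that strategies of a certain
\emph{canonical} form can compute. Sequential strategies give a structure $\bQ$,
and wittingly consistent ones give a structure $\bW$. The main theorem of
\cite{Saz07} says that $\bQ$ and $\bW$ are fully abstract and universal models of
$\PCF$ and $\PCF^+$, and describes their domain theory. We state it as
Theorem~\ref{th:main}.

The difficulty is that a combination of canonical strategies is not canonical.
In \cite{Saz07} it is met by defining application on a universal system of
strategies by means of a stack machine, and passing to a quotient. This depends
on an associativity law for the machine, whose proof is quoted from
\cite{Saz76a}. Universality depends on \cite{Saz76b}, and the case of $\PCF^+$ is
given in outline. The later accounts of the sequential case by Normann and
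Sazonov \cite{NS} and by Longley and Normann \cite{LN}, like that of Amadio and
Curien \cite{AC}, work with infinite canonical forms and first make them into an
applicative structure. Normann \cite[Section~2]{Normann18} points out that this
step is non-trivial in both \cite{NS} and \cite{LN}. The infinitary reduction
calculus used for it in \cite{LN} is summarised in \cite[Section~2.2]{Longley}.
One can obtain \emph{some} fully abstract model quickly from closed terms, but
then its identification with $\bQ$ remains to be proved.

We avoid making strategies into a model at all. Let $\bC\subseteq\bD$ be the set
of values of arbitrary strategies, canonical or not. The proof has three steps.
\begin{enumerate}[(1)]
\item The set $\bC$ is closed under application, because a strategy may simply
ask for the value of $pq\bar x$. Its extensional collapse inherits from $\bD$ the
equations and limits required of a model.
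\item Every element of $\bC$ is the value of a canonical strategy
(Theorem~\ref{th:canon}). This compares two least fixed points in $\bD$. One
inequality follows from leastness and the other from a logical relation. The
collapse is therefore the inductively defined structure.
\item One recursive program interprets all canonical strategies of a given type.
This gives universality, and the remaining assertions follow by approximation.
\end{enumerate}
The only operational argument is Lemma~\ref{lem:sub}, which concerns first-order
subroutine calls. The two languages are treated together, except in
Lemma~\ref{lem:run}.

Several ingredients are borrowed. Studying the fully abstract model from inside
$\bD$ is the approach of Jung and Stoughton \cite{JS}. Lemma~\ref{lem:context} is
a form of Milner's context lemma, and the use of a logical relation to prove such
a lemma is well known; \cite{Saz07} credits it to a suggestion of Jung. For
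sequential strategies in $\bD$, the statements in steps (2) and (3) go back to
\cite{Saz76a,Saz76b}. Our proof of (2) uses the computability method of Tait
\cite{Tait} and Plotkin \cite{Plotkin}, with variables handled as in
normalisation by evaluation \cite{BS}. The interpreter keeps variables in
numbered environments, as do the enumerators of Longley and Plotkin \cite{LP}.
The finite projections are Milner's, and the use of the parallel conditional
follows \cite{Plotkin} and \cite[Lemma~8.2]{Saz07}. Our contribution is the short
proof of (2), together with an arrangement in which it replaces the operational
theory of strategies. Apart from the textbook facts listed in
Section~\ref{sec:models}, everything we use is proved here.

\paragraph{Organization.}
Sections~\ref{sec:dom} and~\ref{sec:strat} introduce structures and strategies.
Section~\ref{sec:ind} gives the inductive definition and states the theorem.
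Steps (1) and (2) occupy Section~\ref{sec:quot}, and step (3) occupies
Section~\ref{sec:main}. Section~\ref{sec:par} supplies the one argument that is
specific to $\PCF^+$, and Section~\ref{sec:concl} concludes.

\section{Domains and Types}\label{sec:dom}

\subsection{Structures and Natural Lubs}

Types are built from $\iota$ by $\to$. Each type has the form
$(\alpha_1,\dots,\alpha_n\to\iota)$. The $\alpha_i$ are its \emph{argument
types}, and its \emph{level} is the least natural number greater than their
levels. A list $\bar a$ of arguments for $f$ is \emph{full} if $f\bar a$ has
type~$\iota$.

\begin{defi}
A \emph{structure} $E$ consists of posets $E_\alpha$ with least elements $\bot$
and of monotone application maps $E_{\alpha\to\beta}\times E_\alpha\to E_\beta$.
We require that $E_\iota$ be the flat domain $\N_\bot$, that $\bot a=\bot$, and
that $f\sq g$ whenever $fa\sq ga$ for all $a$.
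\end{defi}

We identify an element of type $(\alpha_1,\dots,\alpha_n\to\iota)$ with the
monotone map $\prod_iE_{\alpha_i}\to\N_\bot$ that it induces. Application then
amounts to fixing the first argument. We also use structures \emph{up to level
$l$}, such as the part $E^{\le l}$ of $E$ with types of level at most $l$.

An element $a$ is the \emph{natural lub} $\biguplus_ia_i$ of a directed family if
$a\bar b=\bigsqcup_ia_i\bar b$ for every full list $\bar b$. An element $c$ is
\emph{naturally finite} if $c\sq\biguplus_ia_i$ always implies $c\sq a_i$ for
some $i$. A structure is
\begin{itemize}
\item \emph{naturally continuous} if $a=\biguplus_ia_i$ implies
$fa=\biguplus_ifa_i$;
\item \emph{naturally $\omega$-algebraic} if it has countably many naturally
finite elements and every element is a directed natural lub of such elements;
\item \emph{naturally bounded complete} if any two naturally finite elements with
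a common upper bound have a least one.
\end{itemize}

\subsection{Languages and Models}\label{sec:models}

The constants of $\PCF$ are $\mathbf S,\mathbf K,\Y$ at all appropriate types,
zero, successor, predecessor, a strict equality test with values $1$ and $0$, and
$\IF$. The value of $\IF\,p\,x\,y$ is $x$ for $p=1$, is $y$ for $p=0$, and is
$\bot$ otherwise. The language $\PCF^+$ also has $\PIF$, which differs from $\IF$
only in that $\PIF\,p\,x\,x=x$ for all $p\in\N_\bot$. Abstraction is expressed by
$\mathbf S$ and $\mathbf K$. The term $\Omega=\lambda\bar x.\,\IF\,2\,0\,0$
defines $\bot$ without $\Y$.

Let $L$ be either language. A \emph{model} of $L$ is a structure that contains
the first-order constants of $L$, elements satisfying the equations of
$\mathbf S$ and $\mathbf K$, and elements $\Y$ with
\begin{equation}\label{eq:Y}
\Y f=f(\Y f)=\biguplus_nf^n\bot .
\end{equation}

We take three facts for granted. The structure $\bD$ of all Scott continuous
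functionals is a model of both languages, in which directed lubs exist and are
natural. A continuous map $F$ on a pointed dcpo has the least fixed point
$\bigsqcup_nF^n\bot$, which lies below every $z$ with $Fz\sq z$. Finally, every
partial recursive function is $\PCF$-definable in $\bD$. Here and below, partial
functions on $\N$ are regarded as strict maps on $\N_\bot$, and $\code{\cdot}$ is
an effective coding of finite objects by numbers.

\subsection{Finitely Restricted Functionals}

In any model, define $a^{[k]}$ by induction on types. At type $\iota$ it is $a$
if $a\in\{0,\dots,k\}$, and $\bot$ otherwise. At higher types,
$f^{[k]}a=(fa^{[k]})^{[k]}$. We call $a$ \emph{$k$-restricted} if $a=a^{[k]}$,
and \emph{finitely restricted} if this holds for some $k$.

\begin{lem}\label{lem:proj}
At each type the map $a\mapsto a^{[k]}$ is definable, idempotent and of finite
range, and $a^{[k]}\sq a^{[k+1]}\sq a$. In $\bD$ we have $a=\bigsqcup_ka^{[k]}$.
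\end{lem}
\begin{proof}
Use induction on types. The range is finite because $f^{[k]}$ is determined by a
map between two finite ranges. The last assertion uses continuity of application.
\end{proof}

\section{Strategies and Their Denotational Semantics}\label{sec:strat}

\subsection{Routines}

We first isolate the part of a strategy that does not involve types.

\begin{defi}
A \emph{routine} over a set $I$ of \emph{questions} is a partial map $t$ from
$\N^*$ to the disjoint union of $I$, $\N$ and $\{\#\}$. An \emph{oracle} is a map
$f\colon I\to\N_\bot$. A string $w=v_1\cdots v_r$ is a \emph{run against $f$} if,
for each $j<r$, the value $t(v_1\cdots v_j)$ is either $\#$ or a question $q$
with $f(q)=v_{j+1}$. The run \emph{returns} $v$ if $t(w)=v\in\N$.

The routine is \emph{consistent} if, for each $f$, the runs against $f$ return at
most one value. We write $t[f]$ for this value, and put $t[f]=\bot$ if there is
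none. The routine is \emph{sequential} if it never takes the value $\#$.
\end{defi}

Thus $\#$ requests an arbitrary number. Sequential routines are consistent. From
now on \emph{admissible} means sequential if $L=\PCF$ and consistent if
$L=\PCF^+$.

Since runs are finite, $t[f]$ is continuous in $f$. We may \emph{rename} the
questions of an admissible routine $t$ along any map $r\colon I\to J$. The result
is admissible, and its value on $g$ is $t[g\circ r]$. Routines may also call each
other recursively.

\begin{lem}\label{lem:sub}
Let $X$ and $I$ be disjoint sets, and let $t_P$ be an admissible routine over
$X\cup I$ for each $P\in X$. For an oracle $f$ on $I$, let $\hat f$ be its least
extension to $X\cup I$ such that
\[
\hat f(P)=t_P[\hat f]\qquad(P\in X).
\]
Then for each $P\in X\cup I$ there is an admissible routine $t^*_P$ over $I$ with
$t^*_P[f]=\hat f(P)$ for all $f$. The construction is effective.
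\end{lem}
\begin{proof}
To \emph{execute} $P\in I$, pass it to the outside and return the reply. To
execute $P\in X$, follow $t_P$, passing each $\#$ to the outside and answering
each question $P'$ by executing $P'$. Let $t_P^*(w)$ be the next outside request,
or the final result, once the replies $w$ have been consumed. It is undefined if
there is none. The returning runs of $t^*_P$ against $f$ correspond to the
terminating executions of $P$ in which $f$ answers the questions from $I$.

Let $f_0$ extend $f$ by $\bot$, and let $f_{n+1}$ extend $f$ by
$P\mapsto t_P[f_n]$. Then $\hat f=\bigsqcup_nf_n$. By induction on $n$, we have
$f_n(P)=v\in\N$ if and only if some execution of $P$ against $f$ returns $v$ with
calls to members of $X$ nested at most $n$ deep. So a run of $t^*_P$ against $f$
can return $v$ exactly when $\hat f(P)=v$. This proves both consistency and the
equation. If no $t_P$ uses $\#$, neither does $t^*_P$.
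\end{proof}

\subsection{Systems of Strategies}

\begin{defi}
A \emph{system} is a set $M$ of typed symbols, called \emph{strategies}, with an
admissible routine $t_m$ for each $m\in M$. If $m$ has type
$(\bar\alpha\to\iota)$, then the questions of $t_m$, called \emph{queries}, are
applicative terms of type $\iota$ built from $M$ and from distinct variables
$\bar x:\bar\alpha$, the \emph{parameters} of $m$.
\end{defi}

The strategies occurring in the queries that $m$ asks are its \emph{children}.
Its \emph{descendants} form the least set that contains $m$ and is closed under
children. This set is a countable system. A system is
\begin{itemize}
\item \emph{effective} if $M$ is a decidable set of numbers with computable
typing and $t_m(w)$ is partial recursive in $m,w$;
\item \emph{$k$-restricted} if its routines are defined only on strings with
entries at most $k$ and give only results at most $k$;
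\item \emph{finite} if $M$ and the domains of all $t_m$ are finite;
\item \emph{finitary} if it is finite and has a partition $M_0,M_1,\dots$ such
that the children of members of $M_i$ lie in $M_{i+1}$.
\end{itemize}
A finite system is $k$-restricted for some $k$.

\begin{note}
In \cite{Saz07}, $t_m(w)$ is written $\mathcal M(m,w)$, and the conventions of
Section~3.1.3 there say that it is defined only if $w$ is a run against some
oracle. Deleting the other strings affects neither $t_m[f]$ nor effectiveness.
Two of the remaining strings are runs against a common oracle exactly when they
never answer the same query differently. Hence our consistency is the
\emph{witting consistency} of \cite[Section~8.1]{Saz07}.
\end{note}

\subsection{Denotational Semantics}

An \emph{interpretation} of $M$ in a structure $E$ is a type-preserving map
$\nu\colon M\to E$. Let $\nu(B;\bar a)$ be the value of a query $B$ under $\nu$
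when the parameters have the values $\bar a$. Put
\begin{equation}\label{eq:plus}
\nu^+(m)\,\bar a=t_m\bigl[B\mapsto\nu(B;\bar a)\bigr].
\end{equation}
This is the result of the interpreted computation of \cite[Section~4]{Saz07}, in
the form used in Section~8.4 there. It defines an interpretation $\nu^+$,
provided that all the maps $\nu^+(m)$ belong to $E$. The \emph{stages} of $M$ are
$\nu_0=\bot$ and $\nu_{n+1}=\nu_n^+$, as far as they exist.

\begin{defi}
An interpretation $\nu$ is \emph{correct} if $\nu^+=\nu$. It is the \emph{natural
semantics} of $M$ if, in addition, all stages exist and
$\nu(m)=\biguplus_n\nu_n(m)$ for all $m$. In that case $\nu(m)$ is the
\emph{meaning} of $m$. A structure is \emph{complete} if every system has a
natural semantics in it.
\end{defi}

For $\PCF$ this is Sazonov's \emph{sequential completeness}. Since
\eqref{eq:plus} is monotone in $\nu$, the stages increase and lie below every
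correct interpretation. A natural semantics is therefore the least correct
interpretation. The stages of $m$, and hence its meaning, depend only on its
descendants.

In $\bD$ the operator $\nu\mapsto\nu^+$ is everywhere defined and continuous, so
$\bD$ is complete. We write $\sem{m}$ and $\sem{m}^n$ for meanings and stages in
$\bD$, and extend this notation to applicative terms.

\section{Hereditarily Computable Functionals}\label{sec:ind}

\subsection{Canonical Strategies and the Inductive Definition}

\begin{defi}
A system, or a strategy in it, is \emph{canonical} if every query in the system
has the form
\begin{equation}\label{eq:canon}
x_i\,(m_1\bar x)\cdots(m_r\bar x),
\end{equation}
where $\bar x$ is the whole parameter list of the strategy that asks it.
\end{defi}

If $\bar x:\bar\alpha$, then $m_j$ has type $(\bar\alpha\to\tau_j)$, where
$\tau_j$ is an argument type of $\alpha_i$. So the descendants of a canonical
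strategy have the same level as that strategy. This makes possible the following
definition \cite[Definition~5.2]{Saz07}. We write $\bH$ for $\bQ$ if $L=\PCF$,
and for $\bW$ if $L=\PCF^+$.

\begin{defi}\label{def:H}
Put $\bH_\iota=\N_\bot$. Suppose that $\bH^{\le l}$ is a structure up to
level~$l$. For $\alpha=(\alpha_1,\dots,\alpha_n\to\iota)$ of level $l+1$, let
$\oH_\alpha$ consist of the monotone maps
$f\colon\prod_i\bH_{\alpha_i}\to\N_\bot$ all of whose partial applications
$fa_1\cdots a_j$ of level at most $l$ belong to $\bH^{\le l}$. Adding these sets
to $\bH^{\le l}$ gives a structure $\oH^{\le l+1}$ up to level $l+1$.

Now let $\bH_\alpha$ be the set of all $\nu(m)$, where $m:\alpha$ belongs to a
canonical system with types of level at most $l+1$, and $\nu$ is the least
correct interpretation of that system in $\oH^{\le l+1}$.
\end{defi}

Two variants are also considered in \cite{Saz07}. The first requires $\nu$ to be
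the natural semantics. The second requires this too, and admits all elements
$\nu(m)\nu(m_1)\cdots\nu(m_r)$ of type $\alpha$. The next criterion, which is
\cite[Proposition~5.3]{Saz07}, covers all three versions.

\begin{prop}\label{prop:crit}
Let $E$ be a complete structure in which every element is the meaning of a
canonical strategy. Then each version of Definition~\ref{def:H} gives
$\bH^{\le l}=E^{\le l}$ for all $l$.
\end{prop}
\begin{proof}
Suppose that $\bH^{\le l}=E^{\le l}$. Then $E^{\le l+1}$ is a substructure of
$\oH^{\le l+1}$, and its functionals have the same possible arguments in both.
Thus \eqref{eq:plus} gives the same result in both for an $E$-valued
interpretation, and natural lubs in $E^{\le l+1}$ remain natural lubs. For a
system of level at most $l+1$, the natural semantics in $E$ is therefore also the
natural semantics, and the least correct interpretation, in $\oH^{\le l+1}$. So
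each version gives $\bH_\alpha\subseteq E_\alpha$ at level $l+1$. Conversely, an
element of $E_\alpha$ is the meaning of a canonical strategy, and the system of
its descendants places it in $\bH_\alpha$.
\end{proof}

\subsection{The Theorem to Be Proved}

The following statement collects Theorems 2.15(b), 6.6(b), 7.1, 7.2 and 7.13 of
\cite{Saz07}, and their counterparts for $\PCF^+$ from Section~8 there.

\begin{thm}[Sazonov]\label{th:main}
Let $(L,\bH)$ be $(\PCF,\bQ)$ or $(\PCF^+,\bW)$.
\begin{enumerate}[\rm(a)]
\item All versions of Definition~\ref{def:H} define the same structure $\bH$. It
is a complete model of $L$, each of its elements is the meaning of a canonical
strategy, and $\bH_{\iota\to\iota}$ contains all monotone maps.
\item For each $\alpha$ there is a closed $L$-term
$U_\alpha:(\iota\to\iota)\to\alpha$ such that every element of $\bH_\alpha$ is
$U_\alpha h$ for some strict $h$. The $L$-definable elements of $\bH_\alpha$ are
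exactly the meanings of strategies from effective systems, and they form the
range of a closed $L$-term $U^{\rm eff}_\alpha:\iota\to\alpha$.
\item $\bH$ is naturally continuous, naturally $\omega$-algebraic and naturally
bounded complete. Its naturally finite elements are exactly the finitely
restricted ones. They are also exactly the meanings of strategies from canonical
systems that are finitary, or equivalently finite, or equivalently $k$-restricted
for some $k$. They are definable in $L$ without $\Y$.
\item $\bH$ is fully abstract for $L$, even if only contexts without $\Y$ are
allowed in \eqref{eq:fa}.
\item Suppose that a model of $L$ contains all monotone maps of type
$\iota\to\iota$, and that all its elements are $L$-definable from these maps.
Then it is isomorphic to $\bH$.
\end{enumerate}
\end{thm}

\begin{note}
The word ``canonical'' in (c) is absent from \cite[Theorem~7.13]{Saz07}, but it
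is assumed in the proof of Lemma~7.6 there, and it is necessary. Consider the
finitary strategy with parameters $f,x$ that asks $fx$ and returns $0$ on the
answer $0$. Let $a$ be its meaning, let $x=k+1$, and let $f$ be strict with
$fx=0$. Then $afx=0$ and $a^{[k]}fx=\bot$. So $a$ is not finitely restricted.
\end{note}

\section{The Models as Quotients of a Part of the Continuous Model}
\label{sec:quot}

We now construct a structure to which Proposition~\ref{prop:crit} applies. Let
$\bC_\alpha\subseteq\bD_\alpha$ be the set of meanings $\sem m$ of all strategies
$m:\alpha$ of all systems.

\subsection{The Quotient}

\begin{lem}\label{lem:C}\hfill
\begin{enumerate}[\rm(a)]
\item $\bC$ is closed under application. It contains $\bD_\iota$,
$\bD_{\iota\to\iota}$ and the constants of $L$. The value of a closed $L$-term is
the meaning of a strategy from an effective system.
\item $\bC$ contains all stages $\sem m^n$.
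\end{enumerate}
\end{lem}
\begin{proof}
(a) Let the equation $m\bar x=B$ describe the strategy that asks $B$ and returns
the answer. To obtain $\sem p\sem q$, take the disjoint union of the systems of
$p$ and $q$, and add $m\bar x=pq\bar x$. The combinators $\mathbf S$ and
$\mathbf K$ are described by their equations, with variables added to reach
type~$\iota$. For $\Y$ use $mf\bar x=f(mf)\bar x$, whose $n$th stage is
$f\mapsto f^n\bot$.

An element of $\bD_\iota$ needs no query. An element of $\bD_{\iota\to\iota}$ is
constant or strict, so it needs at most one. Equality and $\IF$ need two. For
$\PIF\,p\,x\,y$, use $\#$ to choose between acting as $\IF$ does and asking for
both $x$ and $y$, returning their value if they agree. This routine is
consistent. The systems for the constants are effective, and application
preserves effectiveness.

(b) Make $M\times\N$ a system as follows. The routine of $(m,0)$ is nowhere
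defined. The routine of $(m,n+1)$ is $t_m$ with each child $m'$ replaced by
$(m',n)$. Induction on $n$ gives $\sem{(m,n)}=\sem m^n$.
\end{proof}

Define a relation $\preceq$ on $\bC$ by induction on types. At $\iota$ it is
$\sq$. At higher types, $f\preceq g$ means that $fa\preceq gb$ whenever
$a\preceq b$ in $\bC$.

\begin{lem}\label{lem:context}
For $f,g\in\bC_\alpha$, we have $f\preceq g$ if and only if $f\bar a\sq g\bar a$
for all full lists $\bar a$ from $\bC$.
\end{lem}
\begin{proof}
We first show by induction on $n$ that $\sem m^n\preceq\sem m^n$ for all $m$.
This is clear for $n=0$. Suppose that it holds for $n$, and let
$\bar a\preceq\bar b$ be full lists. Application preserves $\preceq$, so
$\sem B^n(\bar a)\sq\sem B^n(\bar b)$ for every query $B$ of $m$. Hence
$\sem m^{n+1}\bar a\sq\sem m^{n+1}\bar b$ by \eqref{eq:plus}.

Taking lubs over $n$ shows that $\preceq$ is reflexive on $\bC$, which gives
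``only if''. For ``if'', let $\bar a\preceq\bar b$. Then
$f\bar a\sq g\bar a\sq g\bar b$, because $g\preceq g$.
\end{proof}

In particular $\preceq$ is a preorder. Let $\tC_\alpha$ be the associated poset,
and let $\pi\colon\bC\to\tC$ be the quotient map.

\begin{prop}\label{prop:quot}\hfill
\begin{enumerate}[\rm(a)]
\item With $(\pi f)(\pi a)=\pi(fa)$, the family $\tC$ is a structure. If
$a=\bigsqcup_na_n$ is the lub in $\bD$ of an increasing sequence, and $a$ and all
$a_n$ lie in $\bC$, then $\pi a=\biguplus_n\pi a_n$.
\item $\tC$ is a complete model of $L$ containing all monotone maps of type
$\iota\to\iota$. The meanings of strategies and of closed terms in $\tC$ are the
images under $\pi$ of their meanings in $\bD$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Application is well defined and monotone by the definition of $\preceq$. The
order is pointwise by Lemma~\ref{lem:context}. Since $\pi$ is the identity at
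type $\iota$, we have $(\pi a)(\pi\bar b)=a\bar b$ for full lists $\bar b$. As
$\pi$ is surjective, the assertion about lubs follows.

(b) By (a) and Lemma~\ref{lem:C}(a), the first-order functions in question, the
equations of $\mathbf S$ and $\mathbf K$, and \eqref{eq:Y} all pass from $\bD$ to
$\tC$. If $\nu$ and $\bar a$ take their values in $\bC$, then each query has the
same value under $\nu,\bar a$ as under $\pi\nu,\pi\bar a$. So
$(\pi\nu)^+=\pi(\nu^+)$ whenever $\nu^+$ also takes its values in $\bC$. By
Lemma~\ref{lem:C}(b), the stages of a system in $\tC$ are therefore
$\pi\sem{\cdot}^n$, and $\pi\sem{\cdot}$ is correct. It is the natural lub of the
stages by (a).
\end{proof}

\subsection{Reduction to Canonical Form}

Given a system $M$, we build a canonical system $M^c$. The idea is to unfold
strategies in head position until a variable appears there, and then to hand the
arguments of that variable to new strategies.

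In this subsection a \emph{term} is an applicative term built from $M$ and
variables. A list $\bar x$ of distinct variables \emph{covers} a term if it
includes all variables of that term. The strategies of $M^c$ are the symbols
\[
\can{\bar x.P}:(\bar\alpha\to\iota),\qquad
\text{where $P:\iota$ is a term covered by $\bar x:\bar\alpha$},
\]
taken up to renaming of the bound variables $\bar x$. For a term $A$ of any type,
$\can{\bar x.A}$ abbreviates $\can{\bar x\bar y.A\bar y}$, where $\bar y$ is a
full list of fresh variables. If $\bar x$ is empty we write $\can A$.

To define the routines, fix $\bar x$ and consider the terms of type $\iota$ that
it covers. Let $I$ consist of those headed by a variable, and $X$ of those headed
by a strategy. To $m\bar A\in X$ assign the routine $t_m$ with each query $B$
renamed to $B\{\bar A\}$, the result of substituting $\bar A$ for the parameters.
Lemma~\ref{lem:sub} gives routines $t^*_P$ over $I$. The routine of
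$\can{\bar x.P}$ is $t^*_P$ with its questions renamed by
\begin{equation}\label{eq:rename}
x_iA_1\cdots A_r\ \longmapsto\
x_i\,(\can{\bar x.A_1}\bar x)\cdots(\can{\bar x.A_r}\bar x).
\end{equation}
The system $M^c$ is canonical, and it is effective if $M$ is.

\begin{thm}\label{th:canon}
In $\bD$ we have $\sem{\can m}=\sem m$ for all $m\in M$.
\end{thm}
\begin{proof}
($\sq$) Interpret $M^c$ by $\nu(\can{\bar x.P})=\lambda\bar x.\sem P$, and give
$\bar x$ arbitrary values. Under $\nu$, the term $\can{\bar x.A}\bar x$ has the
value $\sem A$, so the two sides of \eqref{eq:rename} have the same value. Hence
$\nu^+(\can{\bar x.P})\bar x=\hat f(P)$, where $f$ is the restriction of
$\sem\cdot$ to $I$. Since $\sem\cdot$ is correct for $M$, the oracle
$P\mapsto\sem P$ satisfies the equations that define $\hat f$. Thus
$\hat f(P)\sq\sem P$. This shows $\nu^+\sq\nu$, and so
$\sem{\can m}\sq\nu(\can m)=\sem m$.

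($\sqsupseteq$) Variables occur only bound in the symbols of $M^c$, so we may
choose the supply of variables freely. Take infinitely many variables $y$ for
each element $d$ of $\bD$, and give them the value $\sem y=d$ for the rest of the
proof. When $\bar x$ covers $A$, put
\[
|A|_{\bar x}=\sem{\can{\bar x.A}\,\bar x}.
\]
Fix $\bar x$, and let $f$ answer each question in $I$ by the value of the right
side of \eqref{eq:rename}. Correctness of $\sem\cdot$ for $M^c$ gives
$|P|_{\bar x}=t^*_P[f]=\hat f(P)$. The defining properties of $\hat f$ now read
\begin{align}
|x_iA_1\cdots A_r|_{\bar x}&=\sem{x_i}\,|A_1|_{\bar x}\cdots|A_r|_{\bar x},
\label{eq:var}\\
|m\bar A|_{\bar x}&=t_m\bigl[B\mapsto|B\{\bar A\}|_{\bar x}\bigr].
\label{eq:str}
\end{align}

For an element $d$ of $\bD$ and a term $A$ of the same type, write $d\le A$ if
$d\sq|A|_{\bar x}$ for \emph{every} list $\bar x$ covering $A$. Let $\rel$ be
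$\le$ at type $\iota$. At higher types, let $d\rel A$ mean that $de\rel AA'$
whenever $e\rel A'$.

\smallskip
\emph{Claim 1. We have $\sem y\rel y$ for each variable $y$, and $d\rel A$
implies $d\le A$.}

We prove both statements by induction on the type. Let $\bar d\rel\bar A$ be full
lists for $y$. The induction hypothesis gives $d_j\le A_j$ for each $j$. A list
covering $y\bar A$ covers each $A_j$, so \eqref{eq:var} gives
$\sem y\bar d\le y\bar A$. Thus $\sem y\rel y$.

Next let $d\rel A$, let $\bar x$ cover $A$, and let $\bar e$ be any full list
for $d$. Choose distinct variables $\bar y$ outside $\bar x$ with the values
$\bar e$. The induction hypothesis gives $\bar e\rel\bar y$, so
\[
d\bar e\sq|A\bar y|_{\bar x\bar y}=|A|_{\bar x}\,\bar e .
\]
The equality holds because $\can{\bar x\bar y.A\bar y}$ and $\can{\bar x.A}$ are
the same symbol. Thus $d\le A$.

\smallskip
\emph{Claim 2. We have $\sem m^n\rel m$ for all $m\in M$ and all $n$.}

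This is clear for $n=0$. Suppose that it holds for $n$, and let
$\bar d\rel\bar A$ be full lists for $m$. Application preserves $\rel$, so
$\sem B^n(\bar d)\le B\{\bar A\}$ for every query $B$ of $m$. A list $\bar x$
covering $m\bar A$ covers each $B\{\bar A\}$. By \eqref{eq:plus} and
\eqref{eq:str},
\[
\sem m^{n+1}\bar d=t_m\bigl[B\mapsto\sem B^n(\bar d)\bigr]
\sq t_m\bigl[B\mapsto|B\{\bar A\}|_{\bar x}\bigr]=|m\bar A|_{\bar x}.
\]
This proves Claim 2.

\smallskip
The two claims give $\sem m^n\le m$. The empty list covers $m$, so
$\sem m^n\sq\sem{\can m}$ for all $n$. Hence $\sem m\sq\sem{\can m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
By Proposition~\ref{prop:quot} and Theorem~\ref{th:canon}, the model $\tC$ is
complete and each of its elements is the meaning of a canonical strategy.
Proposition~\ref{prop:crit} gives $\bH=\tC$.
\end{proof}

\section{Universality, Domain Theoretic Properties and Full Abstraction}
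\label{sec:main}

\subsection{Universal Functionals}

\begin{lem}\label{lem:run}
There is a closed $L$-term $\Run$ with the following property. For each
admissible routine $t$ whose questions are numbers, there is a partial function
$h_t$ such that in $\bD$
\[
\Run\;h_t\;f=t[f{\restriction}\N]\qquad\text{for all }f\in\bD_{\iota\to\iota}.
\]
If $t$ is partial recursive then so is $h_t$, uniformly in $t$.
\end{lem}
\begin{proof}[Proof for $\PCF$]
Put $h_t\code w=\code{t(w)}$. Let $\Run\;h\;f=R\code{\Lambda}$, where $\Lambda$
is the empty string and $R$ is defined with $\Y$ by
\[
R\code w=\begin{cases}
v&\text{if $h\code w$ codes the result $v$},\\
R\code{wv'}&\text{if $h\code w$ codes a question $q$ and $fq=v'\in\N$},\\
\bot&\text{otherwise}.
\end{cases}
\]
For $h=h_t$, the $n$th approximant of $R$ has the value $v$ at $\code\Lambda$
exactly when a run against $f$ of length less than $n$ returns $v$.
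\end{proof}

The proof for $\PCF^+$ is in Section~\ref{sec:par}. What follows applies to both
languages.

\begin{prop}\label{prop:univ}
For each $\alpha$ there is a closed $L$-term $U_\alpha$ such that every canonical
strategy $m_0:\alpha$ satisfies $\sem{m_0}=U_\alpha h$ in $\bD$ for some partial
function $h$. If the system is effective, $h$ can be taken partial recursive.
\end{prop}
\begin{proof}
Let $\Sigma$ be the least set of types that contains the argument types of
$\alpha$ and of each of its own members. It is finite. By \eqref{eq:canon}, the
strategies whose argument types all lie in $\Sigma$ are closed under children,
and we discard the others. We may assume that the strategies are numbers and that
$m_0=0$. (In the non-effective case, first pass to the descendants of $m_0$.)

An \emph{environment} is a list $\bar e$ of functionals $e_\sigma:\iota\to\sigma$,
one for each $\sigma\in\Sigma$. It stores the $i$th parameter, if this has type
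$\sigma$, as $e_\sigma i$. For a list $\bar y=y_1,\dots,y_p$ with types in
$\Sigma$, let $\bar e[n;\bar y]$ be the environment obtained by storing each
$y_j$ at position $n+j$ in the component for its type. It is definable from
$\bar e,n,\bar y$ with $\IF$ and equality.

Code the query \eqref{eq:canon} by $c=\code{\sigma,i,n,m_1,\dots,m_r}$, where
$\sigma=(\tau_1,\dots,\tau_r\to\iota)$ is the type of $x_i$ and $n$ is the length
of $\bar x$. Distinguishing the finitely many cases $\sigma\in\Sigma$, we obtain
a $\PCF$-term $\Ask$ with
\[
\Ask\;u\;\bar e\;c=e_\sigma\,i\,
\bigl(\lambda\bar y_1.\,u\,m_1\,\bar e[n;\bar y_1]\bigr)\cdots
\bigl(\lambda\bar y_r.\,u\,m_r\,\bar e[n;\bar y_r]\bigr).
\]
Here $\bar y_j$ is a list of variables of the argument types of $\tau_j$. Define
$u$ from $h$ by means of $\Y$, and then define $U_\alpha$, by
\[
u\;m\;\bar e=\Run\,\bigl(\lambda j.\,h\code{m,j}\bigr)\,(\Ask\;u\;\bar e),
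\qquad
U_\alpha\,h\,\bar x=u\;0\;\bar\Omega[0;\bar x].
\]
The term $U_\alpha$ depends only on $\alpha$.

Now take $h\code{m,j}=h_{t_m}(j)$, where the queries of $t_m$ are renamed to
their codes. Let $u_s$ be the $s$th approximant of $u$. We claim that, for each
strategy $m:(\sigma_1,\dots,\sigma_n\to\iota)$ and each environment $\bar e$,
\begin{equation}\label{eq:us}
u_s\;m\;\bar e=\sem m^s\,\bar d,\qquad\text{where }d_i=e_{\sigma_i}\,i .
\end{equation}
Both sides are $\bot$ for $s=0$. Suppose that \eqref{eq:us} holds for $s$, and
let $B$ be a query of $m$ with code $c$. Then
$u_s\,m_j\,\bar e[n;\bar y_j]=\sem{m_j}^s\,\bar d\,\bar y_j$ for each $j$, so
$\Ask\;u_s\;\bar e\;c=\sem B^s(\bar d)$. Lemma~\ref{lem:run} and \eqref{eq:plus}
give \eqref{eq:us} for $s+1$. Taking lubs, we get $U_\alpha h=\sem{m_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
The first assertion follows from part (a) and Proposition~\ref{prop:univ} on
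applying $\pi$. Let $\Phi$ be a $\PCF$-term for a universal partial recursive
function, and put $U^{\rm eff}_\alpha\,i=U_\alpha(\Phi\,i)$. By
Theorem~\ref{th:canon} and Proposition~\ref{prop:univ}, its range contains the
meaning of each strategy of type $\alpha$ from an effective system. Each element
of that range is $L$-definable. By Lemma~\ref{lem:C}(a), each $L$-definable
element is the meaning of such a strategy. So the three sets coincide.
\end{proof}

\subsection{Domain Theoretic Properties}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
By Lemma~\ref{lem:proj} and Proposition~\ref{prop:quot}(a), we have in $\bH$
\begin{equation}\label{eq:approx}
a=\biguplus_ka^{[k]},\qquad fa=\biguplus_kfa^{[k]} .
\end{equation}
Moreover,
\begin{equation}\label{eq:cofinal}
\text{if $a=\biguplus_ia_i$, then each $a^{[k]}$ lies below some $a_i$.}
\end{equation}
Indeed, by directedness some $a_i$ agrees with $a$ on the finitely many full
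lists of $k$-restricted arguments, and then $a^{[k]}=a_i^{[k]}\sq a_i$.

\emph{Continuity and algebraicity.} Natural continuity follows from
\eqref{eq:approx} and \eqref{eq:cofinal}. If $c$ is $k$-restricted and
$c\sq a=\biguplus_ia_i$, then $c\sq a^{[k]}\sq a_i$ for some $i$. So $c$ is
naturally finite. Conversely, a naturally finite $a$ equals some $a^{[k]}$ by
\eqref{eq:approx}. There are countably many finitely restricted elements, so
$\bH$ is naturally $\omega$-algebraic.

\emph{Bounded completeness.} Any $c,c'$ of the same type have the meet
$\lambda\bar y.\,\IF\,(c\bar y=c'\bar y)\,(c\bar y)\,\Omega$. Let $a,b$ be
$k$-restricted and have an upper bound. For every upper bound $c$, the element
$c^{[k]}\sq c$ is again an upper bound. The meet of these finitely many elements
is the least one.

\emph{Definability.} Write a naturally finite $a$ as $U_\alpha h$ with $h$
strict. Let $U^{(n)}_\alpha$ result from replacing each $\Y$ in $U_\alpha$ by
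$\lambda f.f^n\Omega$. Each $h^{[n]}$ is a finite partial function, so it is
definable without $\Y$. In $\bD$ we have
$U_\alpha h=\bigsqcup_nU^{(n)}_\alpha h^{[n]}$. In $\bH$ this becomes a natural
lub, and so $a$ equals one of its terms.

\emph{From finite elements to strategies.} Let $a=\pi\sem m$ be naturally finite,
with $m$ in a canonical system $M$. Restrict all routines to the strings whose
length and entries are at most $k$, and let $\sem m^n_k$ be the stages of the
resulting system. They increase with $n$ and $k$. Since runs are finite,
induction on $n$ gives $\bigsqcup_k\sem m^n_k=\sem m^n$. Hence
$a=\biguplus_k\pi\sem m^k_k$, and so $a=\pi\sem m^k_k$ for some $k$. This is the
meaning of the strategy $(m,k)$ of Lemma~\ref{lem:C}(b), formed from the
restricted system. Its descendants form a finitary canonical system.

\emph{From strategies to finite elements.} It is enough to consider a
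$k$-restricted canonical system. We show by induction that its stages $\nu_n(m)$
in $\bH$ are $k$-restricted. Assume this for $n$, and consider a query
\eqref{eq:canon} of $m$ and values $\bar a$ of the parameters. The elements
\[
b_j=\nu_n(m_j)\,\bar a=\nu_n(m_j)\,\bar a^{[k]}
\]
are $k$-restricted. The query has the value $a_i\bar b$ at $\bar a$, and the
value $a_i^{[k]}\bar b=(a_i\bar b)^{[k]}$ at $\bar a^{[k]}$. Returning runs of
$t_m$ involve no answer or result above $k$. Therefore
$\nu_{n+1}(m)\,\bar a=(\nu_{n+1}(m)\,\bar a^{[k]})^{[k]}$, as required. The
stages of $m$ thus increase within a finite set, and its meaning is one of them.
\end{proof}

\subsection{Full Abstraction and Uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
After abstracting any free variables, suppose that closed terms $A,A'$ have
values $f\not\sq f'$ in $\bH$. Then $f\bar a=v\ne f'\bar a$ for some full list
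$\bar a$ and some $v\in\N$. Applying \eqref{eq:approx} to each argument in turn,
we find finitely restricted $\bar c\sq\bar a$ with $f\bar c=v$. By monotonicity,
$f'\bar c\ne v$. By (c), the elements $\bar c$ are defined by terms $\bar C$
without $\Y$. The context $[\ ]\,\bar C$ refutes the premise of \eqref{eq:fa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(e)]
Let $E$ be such a model, and add to $L$ a constant for each monotone map of type
$\iota\to\iota$. Then closed terms define all elements of $E$ and, by (b), all
elements of $\bH$. Relate $E$ to $\bH$ by equality at type $\iota$, and relate
two functionals if they send related arguments to related results. The two values
of each constant are related. For $\Y$ this follows from \eqref{eq:Y}, since
$f^n\bot$ and $g^n\bot$ are related whenever $f$ and $g$ are. For the other
constants it is immediate. So each closed term of type $\iota$ has the same value
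in both models.

In either model, $A\sq A'$ holds for closed terms exactly when
$A\bar C\sq A'\bar C$ for all full lists $\bar C$ of closed terms. We have just
seen that this condition does not depend on the model. Sending the value of $A$
in $E$ to its value in $\bH$ is therefore an isomorphism.
\end{proof}

\section{The Interpreter for \texorpdfstring{$\PCF^+$}{PCF+}}\label{sec:par}

It remains to program $\Run$ for consistent routines.

\begin{proof}[Proof of Lemma~\ref{lem:run} for $\PCF^+$]
Call $(\varphi,v)$ a \emph{clause} of $t$ if some run returns $v$ and $\varphi$
is the finite partial function that records the questions and answers of that
run. Then $t[f{\restriction}\N]=v$ if and only if $\varphi\subseteq f$ for some
clause $(\varphi,v)$. By consistency, two clauses $(\varphi,v)$ and
$(\varphi',v')$ have $v=v'$ whenever $\varphi\cup\varphi'$ is a function. Let
$h_t$ be a total function that lists the codes of all clauses, possibly with
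blank entries. If $t$ is partial recursive, dovetailing gives a recursive list,
uniformly in $t$.

The parallel conjunction $p\wedge p'=\PIF\,p\,p'\,0$ is $1$ if both arguments are
$1$, and $0$ if either is $0$. Let $T_\varphi f$ be the parallel conjunction of
the tests $fq=\varphi(q)$ over the domain of $\varphi$. It is definable from
$\code\varphi$ and $f$ by recursion on the size of $\varphi$. Its value is $1$ if
$\varphi\subseteq f$, is $0$ if some $fq$ is a number different from
$\varphi(q)$, and is $\bot$ otherwise. Put $\Run\;h\;f=R\,0$, where $R$ is
defined with $\Y$ by
\[
R\,j=\begin{cases}
R(j+1)&\text{if $hj$ is blank},\\
\PIF\;(T_{\varphi_j}f)\;v_j\;(R(j+1))&\text{if }hj=\code{\varphi_j,v_j}.
\end{cases}
\]

Let $h=h_t$ and $z=t[f{\restriction}\N]$. If the constant function $z$ is
substituted for $R$ on the right, the result lies below $z$. Indeed, when the
test is $1$ we have $v_j=z$, and otherwise the value of $\PIF$ lies below its
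last argument. Hence $R\,0\sq z$.

Conversely, suppose that $z\in\N$. Then some entry $s$ has $\varphi_s\subseteq f$
and $v_s=z$, so $R\,s=z$. Assume that $j<s$ and $R(j+1)=z$. If entry $j$ is blank
or its test is $0$, then $R\,j=z$. Otherwise $f$ does not contradict $\varphi_j$,
so $\varphi_j\cup\varphi_s$ is a function and $v_j=z$. Both branches of $\PIF$
are then $z$, and again $R\,j=z$. Downward induction gives $R\,0=z$.
\end{proof}

This completes the proof of Theorem~\ref{th:main} for both languages.

\section{Conclusion}\label{sec:concl}

Both of Sazonov's models are extensional collapses of the values of strategies in
$\bD$. Unrestricted strategies make closure under application immediate, while
canonical ones are suited to the inductive definition and to interpretation by a
single program. Theorem~\ref{th:canon} shows that the two kinds have the same
values, and nothing more about their relationship is needed.

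The argument compares strategies only through their values. It therefore does not
produce the intensional models of \cite{AJM,HO,AC,NS,LN}, which are useful for
finer questions such as the one settled in \cite{Longley}. We have also left
aside the supplementary results in \cite{Saz07} on ideal completions, on
computing the application of finitary strategies, and on the failure of
$\omega$-completeness, which for $\bQ$ is Normann's theorem \cite{Normann06}.

\end{document}
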